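\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\face}{Face}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Centrally spectral convex bodies are sums of Jordan algebra state spaces and strictly convex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional convex compact sets that are \emph{centrally spectral}: there is an interior state $c$ such that each state lies, together with $c$, in the convex hull of a list of perfectly distinguishable pure states. They are exactly the direct convex sums of state spaces of simple Euclidean Jordan algebras and centrally symmetric strictly convex bodies. No group action, inner product or smoothness is assumed.

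This extends the theorem of Barnum and Hilgert on strongly symmetric spectral sets. It shows that strong symmetry can be replaced in their theorem by transitivity on unordered pairs of perfectly distinguishable pure states, and that transitivity on unordered maximal frames characterizes all Euclidean Jordan algebra state spaces among the spectral sets. It also answers their question whether projectivity and symmetry of transition probabilities force Jordan structure: they do. An example shows that spectrality and transitivity on pure states do not.
\end{abstract}

\section{Introduction}

In \cite{BH}, Barnum and Hilgert proved that a finite-dimensional convex compact set is spectral and strongly symmetric exactly when it is a simplex or the normalized state space of a simple Euclidean Jordan algebra (EJA). This removed one of the three hypotheses used by Barnum, M\"uller and Ududec \cite{BMU}. Here we dispense with the symmetry hypothesis too, keeping only one elementary consequence of it.

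\begin{theorem}\label{thm:main}
A finite-dimensional convex compact set is centrally spectral if and only if it is a direct convex sum of finitely many sets, each of which is the normalized state space of a simple EJA or a centrally symmetric strictly convex body.
\end{theorem}

A \emph{frame} is a list of pure states that a single measurement distinguishes perfectly. A set $\Omega$ is \emph{spectral} if each state is in the convex hull of a frame. We call it \emph{centrally spectral} if these frames can be chosen so that their convex hulls all contain one fixed interior state. For density matrices the fixed state is the normalized identity, which is diagonal in every orthonormal basis. \emph{Strong symmetry} asks that $\Aut\Omega$ be transitive on the ordered frames of each size. For a spectral set it implies that the barycenter is the uniform mixture of every maximal frame \cite[Section 3]{BH}, so the sets of \cite{BH} are centrally spectral.

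The summands in Theorem \ref{thm:main} that are not Jordan-algebraic have only two perfectly distinguishable states, and mild hypotheses exclude them. We obtain the following.

\begin{theorem}\label{thm:sym}
Let $\Omega$ be a finite-dimensional spectral convex compact set.
\begin{enumerate}
\item[(a)] $\Aut\Omega$ is transitive on unordered $2$-frames if and only if $\Omega$ is a simplex or the normalized state space of a simple EJA.
\item[(b)] $\Aut\Omega$ is transitive on unordered maximal frames if and only if $\Omega$ is the normalized state space of an EJA.
\item[(c)] Some inner product on the span of the cone over $\Omega$ makes every frame orthonormal if and only if $\Omega$ is the normalized state space of an EJA.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:perfect}
A finite-dimensional projective convex compact set with symmetric transition probabilities is the normalized state space of an EJA.
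\end{theorem}

Transitivity on ordered $2$-frames is the \emph{bit symmetry} of M\"uller and Ududec, who showed that it implies self-duality \cite{MU}. Niestegge \cite{Nie} derived symmetry of transition probabilities from it under a further geometric assumption, but used strong symmetry and \cite{BH} to reach Jordan algebras. Theorem \ref{thm:perfect} settles a question stated as open in \cite[Section 10.3.3]{BH}. The closest recent work we know is that of Arai, Ono and Umekawa \cite{AOU}. They derive the equal-weight case of central spectrality from entropic postulates, note that strictly convex norm balls satisfy these, and obtain Jordan structure when their entropy has a third-order Taylor expansion. Theorem \ref{thm:main} shows that those balls are the only obstruction, and that second order suffices.

The paper is arranged as follows. Section \ref{sec:background} fixes the framework, and Section \ref{sec:central} draws the first consequences of central spectrality. Section \ref{sec:examples} describes the examples, proving the ``if'' directions. Section \ref{sec:interlace} contains the key step, an eigenvalue interlacing inequality obtained from convexity alone, which makes the face lattice modular. Section \ref{sec:balls} shows that perspectivities in the resulting projective geometry are induced by linear maps, and deduces that its lines are Euclidean balls when the rank is at least three. Section \ref{sec:classification} proves the three theorems. Section \ref{sec:discussion} discusses their limits and applications, and Section \ref{sec:conclusion} concludes. We use neither the classification theorem of \cite{BH} nor that of regular convex bodies on which it rests.

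\subsection{Terminology}

``Positive'' means nonnegative when applied to vectors and functionals, and $t_+:=\max(t,0)$. Convex sets are identified when affinely isomorphic. Their interiors and boundaries are taken in their affine spans. A convex compact set is \emph{strictly convex} if all its boundary points are extreme.

\section{Background and framework}\label{sec:background}

We use the framework of \cite{BH}. A nonempty convex compact set $\Omega$ is regarded as the base $\{x\in V_+:u(x)=1\}$ of a closed, pointed, generating cone $V_+$ in a finite-dimensional real vector space $V$. The functional $u$ is strictly positive on $V_+\setminus\{0\}$. The cone orders $V$ and $V^*$. Points of $\Omega$ are \emph{states}, and its extreme points are \emph{pure}. An \emph{effect} is an element of $[0,u]\subset V^*$, and a \emph{measurement} is a finite list of effects with sum $u$. The group $\Aut\Omega$ of affine automorphisms is compact and fixes the barycenter of $\Omega$, which is an interior point.

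For $x\in V_+$, the smallest face of $V_+$ containing $x$ is
\[
\face(x)=\{z\in V_+: z\le tx\text{ for some }t>0\}.
\]
It has $x$ in its interior, and every face is of this form. We call $\Omega$ the \emph{direct convex sum} of faces $\Omega_1,\dots,\Omega_m$ if it is their convex hull and $V=\bigoplus_j\lin\Omega_j$.

From convex analysis we need three standard facts. A positive functional on a subspace meeting the interior of $V_+$ extends to a positive functional on $V$ (Krein). A finite convex function on an open convex set is differentiable, and even has a second-order Taylor expansion, at almost every point (Alexandrov). Finally, if $K\subset V^*$ is convex and compact and $x\mapsto\max_{g\in K}g(x)$ is differentiable at $x$, then the maximizing $g$ is unique. For the last two see \cite{Sch}.

\section{Distinguishability and central spectrality}\label{sec:central}

\begin{definition}
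Pure states $\omega_1,\dots,\omega_k$ form a \emph{frame}, or $k$-frame, if some measurement $g_1,\dots,g_k$ has $g_i(\omega_j)=\delta_{ij}$. A frame is \emph{maximal} if no larger frame contains it. The set $\Omega$ is \emph{spectral} if every state lies in the convex hull of a frame. It is \emph{centrally spectral} if it has an interior point, called a \emph{center}, such that for each state some frame has both that state and the center in its convex hull.
\end{definition}

In this section and in Sections \ref{sec:interlace} and \ref{sec:balls}, $\Omega$ is centrally spectral and $c$ is a fixed strictly positive multiple of a center.

A \emph{resolution} is a list $p_1,\dots,p_k$ of nonzero vectors on extreme rays of $V_+$, together with a measurement $g_1,\dots,g_k$, such that
\begin{equation}\label{eq:res}
\sum_ip_i=c,\qquad g_i(p_j)=\delta_{ij}\,u(p_j).
\end{equation}
The $p_i$ are linearly independent, so $k\le\dim V$. Vectors occurring in resolutions are \emph{atoms}. Sums of subsets of a resolution are \emph{idempotents}, and $\I$ denotes the set of idempotents. It contains $0$ and $c$ and is preserved by $e\mapsto c-e$.

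A nonzero effect is strictly positive on an interior state. So a frame whose convex hull contains the center gives a resolution after rescaling. Applying the definition to a multiple of $c+\varepsilon x$, we see that every $x\in V$ has a \emph{spectral decomposition}
\[
x=\sum_i\lambda_ip_i
\]
in some resolution. Evaluating the $g_i$ shows that $x\ge0$ exactly when all $\lambda_i\ge0$. Hence the norm $\|x\|:=\min\{t:-tc\le x\le tc\}$ equals $\max_i|\lambda_i|$. It follows that the atoms are exactly the vectors of norm one on extreme rays.

Define the convex function $\varphi(x):=\max\{g(x):0\le g\le u\}$. Every effect has $0\le g(p_i)\le u(p_i)$, so
\begin{equation}\label{eq:phi}
\varphi(x-\alpha c)=\sum_i(\lambda_i-\alpha)_+\,u(p_i),
\end{equation}
and the maximum is attained at $\sum_{\lambda_i>\alpha}g_i$. This analogue of Ky Fan's maximum principle uses only (\ref{eq:res}) and positivity of the $p_i$, not their extremality.

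An effect $f$ \emph{tests} a vector $e\in[0,c]$ if $f(e)=u(e)$ and $f(c-e)=0$. In that case $f(c)=u(e)$, and $f=u$ on $\face(e)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] A vector $e\in[0,c]$ is an idempotent if and only if it has a test. In particular, $\I$ is compact.
\item[(ii)] The atoms form an open subset of $\I$.
\item[(iii)] Let $y_n\to e\in\I$. Choose spectral decompositions of the $y_n$, and let $e_n$ and $f_n$ be the sums of the $p_i$ and of the $g_i$ with $\lambda_i>1/2$. Then $e_n\to e$, and every limit point of $(f_n)$ tests $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A sum of some $p_i$ is tested by the sum of the corresponding $g_i$. Conversely, let $f$ test $e=\sum\lambda_ip_i$, where $0\le\lambda_i\le1$. Then
\[
\sum\lambda_iu(p_i)=f(2e-c)\le\varphi(2e-c)=\sum(2\lambda_i-1)_+u(p_i),
\]
which forces every $\lambda_i$ to be $0$ or $1$.

(ii) Otherwise some atom $p$ is a limit of sums $a_n+b_n$ of two nonzero idempotents. A subsequence gives $p=a+b$ with $a,b\ge0$ and $\|a\|=\|b\|=1$. Extremality gives $a=b=p$, which is absurd.

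(iii) Every subsequence has a further subsequence along which the length of the resolution is constant and all the $\lambda_i,p_i,g_i$ converge. The limits satisfy (\ref{eq:res}) and $e=\sum\lambda_ip_i$, and the limiting $p_i$ are positive and of norm one. The computation in (i) shows that each limiting $\lambda_i$ is $0$ or $1$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:largest}
If $e\in\I$, $z\in\face(e)$ and $z\le c$, then $z\le e$.
\end{lemma}

\begin{proof}
Suppose first that $e=c-q$ for an atom $q$. Decompose $z+e=\sum\lambda_ip_i$ and put $s=\sum_{\lambda_i>0}p_i$. Then $\face(s)=\face(e)$, and $z+e\le2s$ because $z+e\le2c$. So it suffices to prove $s=e$.

If $f$ tests $e$, then $u(s)=f(s)\le f(c)=u(e)$. Exchanging the roles of $e$ and $s$ gives equality, so $f$ tests $s$ too. It therefore tests every point of the segment from $e$ to $s$, and all these points are idempotents. So are their complements $(1-t)q+t(c-s)$. For small $t>0$ the complement is an atom, by Lemma \ref{lem:basic}(ii). Hence $c-s$ is proportional to $q$, and comparing values of $u$ gives $c-s=q$.

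In general write $e=c-q_1-\dots-q_m$, with the $q_j$ in one resolution. The vector $z+q_1+\dots+q_{j-1}$ belongs to $\face(c-q_j)$. If it is at most $c$, the first case gives $z+q_1+\dots+q_j\le c$. Induction on $j$ finishes the proof.
\end{proof}

For $e\in\I$ put $V_e:=\lin\face(e)$ and $\Omega_e:=\Omega\cap\face(e)$.

\begin{proposition}\label{prop:faces}
\begin{enumerate}
\item[(i)] The map $e\mapsto\face(e)$ is an order isomorphism from $\I$ onto the face lattice of $V_+$. Thus $\I$ is a lattice, and $\face(e\vee e')=\face(e+e')$.
\item[(ii)] For $x\in V_e$ there is a resolution with $e=\sum_{i\le j}p_i$ and $x=\sum_{i\le j}\lambda_ip_i$ for some $j$. In particular, $\Omega_e$ is centrally spectral if $e\neq0$.
\item[(iii)] $V_e\cap V_{c-e}=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x=\sum\lambda_ip_i\ge0$ we have $\face(x)=\face(\sum_{\lambda_i>0}p_i)$. This gives surjectivity in (i), and Lemma \ref{lem:largest} gives the rest. For (ii), take $t$ so large that $x+te$ is interior to $\face(e)$, and decompose $x+te$. By (i), the atoms with nonzero coefficient sum to $e$. If $x\in V_e\cap V_{c-e}$, then for small $\varepsilon>0$ both vectors $e\pm\varepsilon x$ lie in $\face(e)\cap[0,c]$. Lemma \ref{lem:largest} gives $\pm x\le0$, proving (iii).
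\end{proof}

\section{A class of examples: Jordan state spaces, strictly convex balls, and their sums}\label{sec:examples}

An EJA is a finite-dimensional unital commutative real algebra that satisfies $x^2\bullet(x\bullet y)=x\bullet(x^2\bullet y)$ and is \emph{formally real}: a sum of squares of nonzero elements is never zero. Its \emph{normalized state space} consists of the squares of trace one.

We recall some known facts; see \cite[Chapters III--V]{FK} and \cite[Section 4.1]{BH}. The pure states are the primitive idempotents. The frames are the ordered subsets of Jordan frames, and they are orthonormal for the trace form. Every element is a linear combination of a Jordan frame, and every Jordan frame sums to the unit. An EJA is a direct sum of simple ideals, and its Jordan frames are the unions of Jordan frames of these ideals. The automorphism group of a simple EJA is transitive on ordered Jordan frames. Every Euclidean ball is the state space of an EJA, a spin factor.

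These facts give the ``if'' directions of Theorem \ref{thm:sym}, the case of a simplex being obvious. They also give part of the next statement.

\begin{proposition}\label{prop:if}
The sets listed in Theorem \ref{thm:main} are centrally spectral.
\end{proposition}

\begin{proof}
For an EJA the normalized unit is a center. In a centrally symmetric strictly convex body, each point lies on a chord through the center of symmetry. The ends of this chord are pure and lie in distinct parallel supporting hyperplanes, so they form a frame. In a direct convex sum, a union of frames, one from each summand, is a frame: extend each effect by zero on the other summands. So the average of centers of the summands is a center of the sum.
\end{proof}

For the converse we will need one algebraic theorem.

\begin{theorem}[Jordan, von Neumann and Wigner \cite{JNW}]\label{thm:JNW}
A finite-dimensional unital commutative formally real algebra over $\R$ in which each element generates an associative subalgebra is an EJA.
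\end{theorem}

\section{Centrally spectral sets have modular face lattices}\label{sec:interlace}

\subsection{Interlacing}

For a spectral decomposition $x=\sum\lambda_ip_i$, let
\[
N(x,\alpha):=\sum_{\lambda_i>\alpha}u(p_i).
\]
By (\ref{eq:phi}), this is minus the right derivative of $\alpha\mapsto\varphi(x-\alpha c)$, so it does not depend on the decomposition. For Hermitian matrices it counts the eigenvalues above $\alpha$, and the next proposition is then classical interlacing.

\begin{proposition}\label{prop:interlace}
For $x\in V$, $e\in\I$ and $\alpha\in\R$,
\[
N(x,\alpha)\le N(x+e,\alpha)\le N(x,\alpha)+u(e).
\]
\end{proposition}

The idea is that the eigenvalues of $x+te$ increase with $t$, and that for generic $e$ those which stay bounded have the same limits at $t=+\infty$ and $t=-\infty$. Call an idempotent \emph{regular} if it has only one test.

\begin{lemma}\label{lem:regular}
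The regular idempotents are dense in $\I$. If $e$ is regular with test $f$, then for all $x\in V$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\bigl[\varphi(x+te)-\varphi(x-te)-t\,u(e)\bigr]=f(x).
\end{equation}
\end{lemma}

\begin{proof}
Given $e\in\I$, choose $y_n\to e$ with $\varphi$ differentiable at $y_n-c/2$. Let $e_n\to e$ be as in Lemma \ref{lem:basic}(iii). By (\ref{eq:phi}), every test of $e_n$ attains the maximum defining $\varphi(y_n-c/2)$. The maximizer is unique, so $e_n$ is regular.

Now let $e$ be regular, and put $\psi(x):=\max\{g(x):0\le g\le u-f\}$. Every $g$ in this maximum vanishes on $e$, and $f+g$ is an effect. Hence
\begin{equation}\label{eq:lower}
\varphi(x+te)-t\,u(e)\ge f(x)+\psi(x),\qquad \varphi(x-te)\ge\psi(x).
\end{equation}
We show that both inequalities become equalities in the limit, which proves (\ref{eq:limit}).

Decompose $x+te$, and put $f_t=\sum_{\lambda_i>t/2}g_i$ and $h_t=\sum_{0<\lambda_i\le t/2}g_i$. Lemma \ref{lem:basic}(iii), applied to $e+x/t$, and regularity give $f_t\to f$. Since $0\le h_t\le u-f_t$, all limit points of $h_t$ lie in $[0,u-f]$. Also
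\[
\varphi(x+te)=(f_t+h_t)(x+te)\le t\,u(e)+f_t(x)+h_t(x).
\]
So the upper limit of $\varphi(x+te)-t\,u(e)$ is at most $f(x)+\psi(x)$.

Next decompose $x-te$, and this time put $f_t=\sum_{\lambda_i<-t/2}g_i$ and $h_t=\sum_{\lambda_i>0}g_i$. The same lemma, applied to $e-x/t$, gives $f_t\to f$. Again $0\le h_t\le u-f_t$, and $\varphi(x-te)=h_t(x-te)\le h_t(x)$. So the upper limit of $\varphi(x-te)$ is at most $\psi(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interlace}]
Fix $\beta>\alpha$ and define the Lipschitz function
\[
D(x):=\varphi(x-\alpha c)-\varphi(x-\beta c)=\int_\alpha^\beta N(x,s)\,ds.
\]
The convex function $t\mapsto\varphi(x+te-\alpha c)$ is differentiable for almost all $t$, and its derivative there is $g(e)$ for any maximizing effect $g$. The same holds with $\beta$ for $\alpha$. In terms of a spectral decomposition of $x+te$, we therefore have
\[
\frac{d}{dt}D(x+te)=\sum_{\alpha<\lambda_i\le\beta}g_i(e)\ge0
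\]
almost everywhere. So $D(x+te)$ is nondecreasing in $t$.

If $e$ is regular, apply (\ref{eq:limit}) to $x-\alpha c$ and to $x-\beta c$ and subtract. This gives
\[
0\le D(x+e)-D(x)\le\lim_{t\to\infty}\bigl[D(x+te)-D(x-te)\bigr]=(\beta-\alpha)u(e).
\]
By density and continuity, $0\le D(x+e)-D(x)\le(\beta-\alpha)u(e)$ for all $e\in\I$. Divide by $\beta-\alpha$ and let $\beta$ decrease to $\alpha$.
\end{proof}

\subsection{Modularity and decomposition}

Interlacing makes $u$ subadditive on $\I$. From there we can argue as one does for the projections of a von Neumann algebra with a faithful finite trace.

\begin{proposition}\label{prop:modular}
Let $e,e'\in\I$. If $e+e'\le c$, then $e+e'=e\vee e'$. If $e\le e'$, then $e'-e\in\I$. In all cases
\begin{equation}\label{eq:val}
u(e\vee e')+u(e\wedge e')=u(e)+u(e'),
\end{equation}
and the lattice $\I$ is modular.
\end{proposition}

\begin{proof}
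Propositions \ref{prop:faces}(i) and \ref{prop:interlace} give
\begin{equation}\label{eq:sub}
u(e\vee e')=N(e'+e,0)\le u(e')+u(e).
\end{equation}
If $e+e'\le c$, then $e+e'\le e\vee e'$ by Lemma \ref{lem:largest}, and (\ref{eq:sub}) forces equality. If $e\le e'$, it follows that $e+(c-e')$ is an idempotent. So is its complement $e'-e$, and $e'=e\vee(e'-e)$.

For arbitrary $e,e'$, put $m=e\wedge e'$. Then $e\vee e'=e\vee(e'-m)$, so (\ref{eq:sub}) gives ``$\le$'' in (\ref{eq:val}). The involution $e\mapsto c-e$ reverses order, so the same inequality for $c-e$ and $c-e'$ gives ``$\ge$''.

Finally, if $e\le e''$ then $e\vee(e'\wedge e'')\le(e\vee e')\wedge e''$. By (\ref{eq:val}), $u$ takes the value $u(e)+u(e'\wedge e'')-u(e\wedge e')$ on both sides, so they are equal.
\end{proof}

Being modular and of finite length, $\I$ has a rank function $\rk$ satisfying the analogue of (\ref{eq:val}) \cite{Bir}. The atoms are the elements of rank $1$. We call the elements of rank $2$ \emph{lines}, those of rank $3$ \emph{planes}, and $\rk c$ the \emph{rank} of $\Omega$. Two distinct atoms lie on exactly one line, and two distinct lines in a plane meet in an atom. If $e\le e'$, then $e\wedge(e'-e)=0$ by (\ref{eq:val}), so $\rk(e'-e)=\rk e'-\rk e$.

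We call $\Omega$ \emph{irreducible} if the face generated by any two distinct pure states contains a third. Equivalently, every line carries at least three atoms. The following decomposition is of a standard kind; compare \cite{LNT}.

\begin{proposition}\label{prop:decomp}
$\Omega$ is a direct convex sum of finitely many irreducible centrally spectral faces, which are permuted by $\Aut\Omega$. The functional $u$ is constant on the atoms of each summand.
\end{proposition}

\begin{proof}
For atoms, write $p\sim q$ if $p=q$ or the line $p\vee q$ carries a third atom. To check transitivity, let $p\sim q\sim s$ be distinct. If $q\le p\vee s$, then $p\sim s$. Otherwise choose third atoms $a$ on $p\vee q$ and $b$ on $q\vee s$. The line $a\vee b$ lies in the plane $p\vee q\vee s$ and contains neither $p$ nor $s$. So it meets $p\vee s$ in a third atom.

If $p\not\sim q$, then the atom $(p\vee q)-p$ differs from $p$ and so equals $q$. Thus $p+q\le c$. Let $z_j$ be the join of the $j$-th equivalence class. Taking joins first over $p$ and then over $q$ gives $z_j\le c-z_i$ for $i\ne j$. By Proposition \ref{prop:faces}(iii), the sum of the $V_{z_j}$ is direct. So there are finitely many classes, and the atoms below $z_j$ are exactly those of the $j$-th class. Since the atoms generate $V_+$, the $\Omega_{z_j}$ are the required summands. Automorphisms permute them because $\sim$ depends only on the face lattice.

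If $a$ is a third atom on $p\vee q$, then $u(p)+u(a)=u(p\vee q)=u(q)+u(a)$ by (\ref{eq:val}). This proves the last assertion.
\end{proof}

When $\Omega$ is irreducible, we scale $c$ so that $u(p)=1$ for all atoms $p$. The atoms are then the pure states. For a line $\ell$, the proper nonempty faces of $\Omega_\ell$ are points, and the linear involution
\begin{equation}\label{eq:sigma}
\sigma(x):=u(x)\ell-x\qquad(x\in V_\ell)
\end{equation}
permutes the atoms on $\ell$. Hence \emph{$\Omega_\ell$ is strictly convex and centrally symmetric about $\ell/2$.} It has at least three extreme points, so its dimension is at least two.

\section{In rank at least three, lines are balls}\label{sec:balls}

In this section $\Omega$ is irreducible and of rank at least three, and $c$ is scaled as above. We prove the following.

\begin{proposition}\label{prop:balls}
For every line $\ell$, the face $\Omega_\ell$ is an ellipsoid.
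\end{proposition}

We first construct analogues of the matrix maps $x\mapsto(1-p)x(1-p)$.

\begin{lemma}\label{lem:filter}
For every atom $p$ there are a test $f_p$ of $p$ and a linear map $P_p:V\to V$ such that $P_pp=0$ and, for all atoms $q\ne p$,
\begin{equation}\label{eq:filter}
P_pq=(1-f_p(q))\,\bigl((p\vee q)-p\bigr),\qquad f_p(q)<1.
\end{equation}
\end{lemma}

\begin{proof}
If a test $f$ of $p$ had $f(q)=1$ with $q\neq p$, then $f=u$ on $\face(p+q)$. This would give $2=f(p\vee q)\le f(c)=1$. So the inequality holds for every test.

Call $p$ \emph{smooth} if there is only one positive functional $f$ with $f(p)=f(c)=1$. Smooth atoms are dense among the atoms. To see this, note that
\[
\Lambda(x):=\max\{g(x):g\ge0,\ g(c)=1\}
\]
is the largest coefficient in a spectral decomposition of $x$. Given an atom $p$, choose points $y_n\to p$ at which $\Lambda$ is differentiable. By Lemma \ref{lem:basic}, the associated $e_n$ converge to $p$ and are eventually atoms. Then $e_n$ is the atom with the largest coefficient in $y_n$. Any positive $f$ with $f(e_n)=f(c)=1$ attains $\Lambda(y_n)$, so $e_n$ is smooth.

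Now let $p$ be smooth, with test $f$. Define $P$ on atoms by (\ref{eq:filter}) and $Pp=0$. Its values lie in $V_{c-p}$. We claim that
\begin{equation}\label{eq:gP}
g(Pq)=g(q)\quad\text{for all atoms $q$ and all $g\ge0$ with $g(p)=0$.}
\end{equation}
For $q\ne p$, put $\ell=p\vee q$ and $q^*=\ell-p$. With $\sigma$ as in (\ref{eq:sigma}), the functional $k=g\circ\sigma$ is positive on $V_\ell$ and has $k(q^*)=0$ and $k(p)=g(q^*)$. Extend it to $V_\ell\oplus\R(c-\ell)$ by $k(c-\ell)=0$. The extension is positive, because $x+t(c-\ell)\ge0$ with $x\in V_\ell$ implies $x\ge0$, by Proposition \ref{prop:faces}(ii). This subspace contains $c$, so $k$ extends positively to $V$. Since $k(c)=k(p)$, smoothness gives $k=g(q^*)f$. (If $k(c)=0$, both sides vanish.) Therefore
\[
g(q)=k(\ell-q)=g(q^*)(1-f(q)),
\]
which is (\ref{eq:gP}).

The functionals $g$ in (\ref{eq:gP}) separate the points of $V_{c-p}$. Indeed, if an element of $V_{c-p}$ is decomposed as in Proposition \ref{prop:faces}(ii), then the effects $g_i$, $i\le j$, that read off its coefficients vanish on $p$. So (\ref{eq:gP}) shows that a linear relation $\sum t_jq_j=0$ among atoms implies $\sum t_jPq_j=0$. Thus $P$ extends linearly to $V$.

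If $p$ is not smooth, take smooth atoms $p_n\to p$ whose tests converge, necessarily to a test $f_p$ of $p$. For an atom $q\ne p$, every limit point of $p_n\vee q$ is an idempotent above $p$ and $q$ on which $u$ equals $2$. It must be $p\vee q$. So $P_{p_n}q$ converges to the expression in (\ref{eq:filter}). Also $P_{p_n}p\to0$, since $f_{p_n}(p)\to1$. The atoms span $V$, so the $P_{p_n}$ converge to the required linear map.
\end{proof}

Fix such $f_p$ and $P_p$ for every atom $p$.

\begin{lemma}\label{lem:autos}
Let $\ell$ be a line. The linear automorphisms of the cone $\face(\ell)$ are transitive on its extreme rays. If $\ell=a+b$ with $a,b$ atoms, some automorphism $T$ of this cone has $Ta=a$ and $Tb=sb$ with $0<s<1$.
\end{lemma}

\begin{proof}
Choose a plane $\pi\ge\ell$. Let $p\le\pi$ be an atom and $m\le\pi$ a line not containing $p$. The map $q\mapsto(p\vee q)-p$ is a bijection from the atoms on $m$ to those on the line $\pi-p$, since both sets parametrize the lines of $\pi$ through $p$. By (\ref{eq:filter}), $P_p$ therefore maps $\face(m)$ onto $\face(\pi-p)$. It is injective on $V_m$, because each element of $V_m$ is a linear combination of two distinct atoms on $m$, whose images are linearly independent. So
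\begin{equation}\label{eq:iso}
P_p:\face(m)\to\face(\pi-p)\quad\text{is a linear isomorphism of cones.}
\end{equation}
Composing one such map with the inverse of another, we see that the perspectivity $q\mapsto(p\vee q)\wedge m'$ between two lines $m,m'$ of $\pi$ that miss $p$ is induced, on extreme rays, by a linear isomorphism of their cones.

Let $a,a'$ be distinct atoms on $\ell$. Join a third atom of $\ell$ to an atom $v\le\pi$ off $\ell$, obtaining a line $m$. Choose third atoms $p$ on $a\vee v$ and $p'$ on $a'\vee v$. Neither lies on $\ell$ or on $m$. The perspectivity $\ell\to m$ from $p$ sends $a$ to $v$, and the perspectivity $m\to\ell$ from $p'$ sends $v$ to $a'$. This proves transitivity.

Now let $\ell=a+b$ and $d=\pi-\ell$. Choose a third atom $q$ on the line $b+d$, and put $q^*=b+d-q$, so that $q^*\neq d$. The atom $q$ is not on $\ell$. The line $\pi-q=a+q^*$ meets $b+d$ only in $q^*$, so it misses $d$. By (\ref{eq:iso}), $T=P_dP_q$ restricts to an automorphism of $\face(\ell)$. Since $a+q\le c$ and $a+d\le c$, both factors fix $a$. Moreover $Tb=sb$, where
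\[
s=(1-f_q(b))(1-f_d(q^*))>0.
\]
Finally $f_d(b+d)=1$ gives $1-f_d(q^*)=f_d(q)<1$, so $s<1$.
\end{proof}

The last step is a rescaling argument of the kind used in projective characterizations of ellipsoids, which go back to Benz\'ecri; see \cite{SM}. We give it in full because no smoothness has been assumed.

\begin{proof}[Proof of Proposition \ref{prop:balls}]
Write $C=\face(\ell)$. By Alexandrov's theorem, there is a point $a$ at which the boundary of $\Omega_\ell$ has a second-order Taylor expansion. Put $b=\ell-a$. The supporting hyperplane of $\Omega_\ell$ at $a$ is unique, and by central symmetry so is the one at $b$. Hence there are unique positive functionals $\xi,\eta$ on $V_\ell$ with
\[
\xi(a)=\eta(b)=1,\qquad\xi(b)=\eta(a)=0,
\]
and $\xi=\eta\circ\sigma=u-\eta$. Put $W=\ker\xi\cap\ker\eta$, and define the convex function
\[
h(w):=\inf\{t:a+w+tb\in C\}\in[0,\infty]\qquad(w\in W).
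\]
It vanishes at $0$, and is finite near $0$ because $a+b$ is interior to $C$.

Near $a$, the boundary of $\Omega_\ell$ consists of the points $a+w+k(w)(b-a)$, where $k(w)=Q(w)+o(|w|^2)$ for a quadratic form $Q$ and any norm $|\cdot|$ on $W$. Normalizing $a+w+h(w)b$ gives $h(w)=(1+h(w))\,k\bigl(w/(1+h(w))\bigr)$ for small $w$. Hence
\begin{equation}\label{eq:taylor}
h(w)=Q(w)+o(|w|^2).
\end{equation}

We claim that $Q$ is positive definite. Enclose $\Omega_\ell$ in a Euclidean ball touching it at some point. By Lemma \ref{lem:autos}, an automorphism of $C$ moves that point to the ray through $a$. Transporting the cone over the ball, we get a symmetric bilinear form $B$ of signature $(+,-,\dots,-)$ with $B(x,x)\ge0$ on $C$ and $B(a,a)=0$. The nonzero functional $B(a,\cdot)$ is positive on $C$ and vanishes at $a$, so it equals $\kappa\eta$ with $\kappa>0$. Thus $W$ is a complement of $\R a$ in the $B$-orthogonal space of the null vector $a$, and $B$ is negative definite on $W$. Expanding $B(x,x)\ge0$ at $x=a+w+h(w)b$ to second order gives $2\kappa Q(w)\ge-B(w,w)$. This proves the claim.

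Take $T$ from Lemma \ref{lem:autos}. Uniqueness of $\xi$ and $\eta$ gives $\xi\circ T=\xi$ and $\eta\circ T=s\eta$. So $T$ preserves $W$, and $h(Tw)=s\,h(w)$. By (\ref{eq:taylor}), also $Q(Tw)=s\,Q(w)$, and therefore $T^nw\to0$ for every $w$. For $w\ne0$ it follows that
\[
\frac{h(w)}{Q(w)}=\frac{h(T^nw)}{Q(T^nw)}\longrightarrow1.
\]
So $h=Q$, and $\Omega_\ell$ is the ellipsoid $\{(1-t)a+tb+w:Q(w)\le t(1-t)\}$.
\end{proof}

\section{Classification of centrally spectral convex compact sets}\label{sec:classification}

Proposition \ref{prop:balls} is the Hilbert ball property of Alfsen and Shultz. The product below is modeled on their construction \cite{AS78}, \cite[Chapter 9]{AS}.

\begin{proposition}\label{prop:jordan}
An irreducible centrally spectral set of rank at least three is the normalized state space of a simple EJA.
\end{proposition}

\begin{proof}
Let $p\ne q$ be atoms, and identify $\Omega_{p\vee q}$ with a Euclidean unit ball. On this ball $f_p$ is an affine function with maximum $1$ at $p$ and minimum $0$ at the antipode. So in these coordinates $f_p(q)=(1+p\cdot q)/2=f_q(p)$.

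For each atom $p$, define the linear map
\[
L_px:=\tfrac12\bigl(x+f_p(x)p-P_px\bigr).
\]
Then $L_pp=p$. For an atom $q\ne p$, formula (\ref{eq:filter}) gives
\[
L_pq=\tfrac12\bigl(p+q-(1-f_p(q))\,(p\vee q)\bigr)=L_qp.
\]
If $x=\sum t_jq_j$ is any linear combination of atoms, put $x\bullet y:=\sum t_jL_{q_j}y$. When $y$ is an atom this equals $L_yx$. Since atoms span $V$, the product is well defined, bilinear and commutative.

In a resolution we have $p_i\vee p_j=p_i+p_j$ and $f_{p_i}(p_j)=0$ for $i\ne j$. Hence $p_i\bullet p_j=\delta_{ij}p_i$. By spectral decomposition, $c$ is a unit, every element lies in an associative subalgebra, and $(\sum\lambda_ip_i)^2=\sum\lambda_i^2p_i$. So the set of squares is $V_+$, and the algebra is formally real. By Theorem \ref{thm:JNW} it is an EJA.

Its primitive idempotents are the atoms, so its trace is $u$ and its normalized state space is $\Omega$. It is simple, since two pure states from different simple ideals would generate a face with no third pure state.
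\end{proof}

We can now prove the main theorem, which we restate.

\begin{maintheorem}
A finite-dimensional convex compact set is centrally spectral if and only if it is a direct convex sum of finitely many sets, each of which is the normalized state space of a simple EJA or a centrally symmetric strictly convex body.
\end{maintheorem}

\begin{proof}
The ``if'' direction is Proposition \ref{prop:if}. For the converse, Proposition \ref{prop:decomp} lets us assume that $\Omega$ is irreducible. In rank one it is a point, the state space of $\R$. In rank two it is centrally symmetric and strictly convex, as observed after (\ref{eq:sigma}). In higher rank, Proposition \ref{prop:jordan} applies.
\end{proof}

In particular, a centrally spectral set is an EJA state space as soon as its irreducible summands of rank two are ellipsoids. Every boundary point of such a summand is pure. So it is an ellipsoid if its pure states all have the same length for some inner product on $V$.

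\subsection{Weakening strong symmetry}

\begin{lemma}\label{lem:convex}
Let $\Omega$ be spectral, and let $\theta:[0,1]\to\R$ be strictly convex with $\theta(0)=0$. Suppose a strictly convex function $H:\Omega\to\R$ satisfies $H(\sum\lambda_i\omega_i)=\sum\theta(\lambda_i)$ for every convex combination of every frame. Then $\Omega$ is centrally spectral.
\end{lemma}

\begin{proof}
Let $r$ be the largest size of a frame. If $r=1$ then $\Omega$ is a point, so assume $r\ge2$. On the convex hull of a $k$-frame, $H$ has minimum $m_k=k\,\theta(1/k)$, attained at the uniform mixture. The numbers $m_k$ strictly decrease with $k$. By spectrality, $\min_\Omega H=m_r$. The minimizer $c$ is unique, so it is the uniform mixture of every $r$-frame.

Let $\omega\in\Omega$. For small $\varepsilon>0$, convexity gives $H((1-\varepsilon)c+\varepsilon\omega)<m_{r-1}$. So this state lies in the convex hull of an $r$-frame, and $\omega$ is an affine combination of that frame. The coefficients are the values of the distinguishing effects on $\omega$, so they are nonnegative. Thus the convex hull contains both $\omega$ and $c$. It also follows that $\omega\le rc$ for every $\omega$, so $c$ is interior.
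\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Only the ``only if'' directions remain, and we may assume that $\Omega$ is not a point.

(c) Apply Lemma \ref{lem:convex} with $\theta(t)=t^2$ and $H(x)=\langle x,x\rangle$. Then $\Omega$ is centrally spectral. All pure states have length one, so the summands of rank two are ellipsoids.

(b) The barycenter lies in the convex hull of some frame, and hence of some maximal frame. Being invariant, it lies in the convex hull of every maximal frame. So $\Omega$ is centrally spectral.

Every pure state belongs to a maximal frame, so $\Aut\Omega$ has finitely many orbits of pure states. Let $\Omega_j$ be an irreducible summand of rank two. Its stabilizer $K$ is a closed subgroup of finite index, so the boundary of $\Omega_j$ is a finite disjoint union of compact $K$-orbits. This boundary is connected, since $\dim\Omega_j\ge2$, and is therefore a single orbit. A $K$-invariant inner product shows that $\Omega_j$ is an ellipsoid.

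(a) Every pure state $\omega$ belongs to a $2$-frame. Indeed, take a nonconstant affine function that is maximal at $\omega$, rescale it to have range $[0,1]$, and take a pure state where it vanishes. If there are no $3$-frames, the maximal frames are thus the $2$-frames, and (b) applies.

Suppose there is a $3$-frame. Then $\Aut\Omega$ is transitive on pure states. Otherwise there would be exactly two orbits and each $2$-frame would meet both, which is impossible for the three pairs in a $3$-frame. We now use the inner product of M\"uller and Ududec \cite{MU}. Let $c$ be the barycenter and write $x_0=x-u(x)c$. Choose an invariant inner product on $\ker u$ with $\omega_0\cdot\omega_0=1$ for all pure $\omega$. The number $\gamma=\omega_0\cdot\omega'_0$ is the same for all $2$-frames $\omega,\omega'$. Writing $c$ as a convex combination of a frame gives
\[
0=\sum_i\lambda_i^2+\gamma\sum_{i\ne j}\lambda_i\lambda_j,
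\]
so $\gamma<0$. Then
\[
\langle x,y\rangle:=\frac{x_0\cdot y_0-\gamma\,u(x)u(y)}{1-\gamma}
\]
is an inner product for which every frame is orthonormal, and (c) applies.

In both cases $\Omega$ is an EJA state space. If the algebra is not simple and $\Omega$ is not a simplex, there is a $2$-frame inside one irreducible summand, and another with its members in different summands. The second generates a face that is a segment, and the first does not. This contradicts transitivity.
\end{proof}

\subsection{Projectivity and symmetry of transition probabilities}

A set is \emph{projective} if each face of its cone is the positive part of the range of the dual of a compression, in the sense of \cite{AS}. Each pure state $\omega$ then has a unique atomic effect $\tilde\omega$ with $\tilde\omega(\omega)=1$. \emph{Symmetry of transition probabilities} means that $\tilde\omega(\tau)=\tilde\tau(\omega)$ for all pure $\omega,\tau$.

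We use these notions only through a result of Barnum, Barrett, Krumm and M\"uller \cite{BBKM}, which they trace to Araki \cite{Ara}. In finite dimension, the two properties together are equivalent to $\Omega$ being a \emph{perfect system}. This means that $V$ has an inner product such that, for every face $F$ of $V_+$, including $V_+$ itself,
\begin{enumerate}
\item[(P1)] $F$ is self-dual in $\lin F$, and
\item[(P2)] the orthogonal projection $\Pi_F$ onto $\lin F$ satisfies $u(\Pi_Fx)\le u(x)$ for $x\in V_+$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Write $u=\langle c,\cdot\rangle$. By self-duality $c$ is interior to $V_+$. Condition (P1) gives $\Pi_FV_+\subseteq F$, and (P2) says that $\Pi_Fc\le c$. Each nonzero face $F$ inherits both conditions, with $\Pi_Fc$ in place of $c$.

We show by induction on $\dim V$ that each $x\in V$ is a linear combination of nonzero, mutually orthogonal vectors $p_i$ on extreme rays, with $\sum p_i=c$. This is clear in dimension one. In higher dimension, subtract a multiple of $c$ so that $x$ lies in a proper nonzero face $F$. The vector $c-\Pi_Fc$ is positive, nonzero and orthogonal to $F$. So it belongs to the proper face $F'=V_+\cap F^\perp$, and it equals $\Pi_{F'}c$. Apply the inductive hypothesis to $x\in\lin F$ and to $0\in\lin F'$, and concatenate the two lists.

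With $g_i=\langle p_i,\cdot\rangle$, these lists satisfy (\ref{eq:res}). Hence $\Omega$ is centrally spectral. Taking $x$ to be an atom $p$ shows that $p$ occurs in such a list, so $\langle p,p\rangle=\langle p,c\rangle=u(p)$. By Proposition \ref{prop:decomp}, the pure states $p/u(p)$ of any one summand have the same length. So the summands of rank two are ellipsoids.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Transitivity on pure states is not enough}

In Theorem \ref{thm:sym}(a), $2$-frames cannot be replaced by $1$-frames, even if one only wants some EJA in the conclusion.

\begin{proposition}
The product $\Omega$ of two closed unit discs is spectral, has no $3$-frames, and has a connected group of automorphisms that is transitive on pure states. It is not an EJA state space.
\end{proposition}

\begin{proof}
The pure states are the pairs of unit vectors, and $SO(2)\times SO(2)$ is transitive on them. By central symmetry, an effect that attains the value $1$ is at least $1/2$ at the origin. So there are no $3$-frames.

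Let $(x,y)\in\Omega$, say with $|x|\le|y|$, and put $t=(1+|x|)/2$. Then $x=ta+(1-t)(-a)$ for a unit vector $a$. As $b,b'$ range over unit vectors, $tb+(1-t)b'$ covers the annulus with radii $2t-1=|x|$ and $1$, which contains $y$. So $(x,y)=t(a,b)+(1-t)(-a,b')$ for suitable $b,b'$. The effect $(v,w)\mapsto(1+a\cdot v)/2$ distinguishes these two pure states. Thus $\Omega$ is spectral. An EJA state space without $3$-frames is a ball, and $\Omega$ is not one.
\end{proof}

With the present definitions, this also disproves the claim that spectral bits with a transitive group on pure states are balls. That claim is attributed to Daki\'c and Brukner, and left undecided, in \cite[Section 6]{BH}.

\subsection{Relations with other characterizations}

The characterizations of Alfsen and Shultz \cite{AS78,AS} add a third condition to projectivity and symmetry of transition probabilities, such as preservation of extreme rays by filters. Theorem \ref{thm:perfect} shows that it is redundant in finite dimension. As reported in \cite{BH}, Araki \cite{Ara} conjectured a similar redundancy for his own axioms, which use a different definition of filter.

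Labardini-Fragoso, Neumann-Coto and Takane \cite{LNT} assume an irreducible modular face lattice. Apart from the strictly convex case and dimensions $8$, $14$ and $26$, they obtain a face-preserving homeomorphism onto a section of a cone of Hermitian matrices. Under our hypothesis modularity is a conclusion, and the identification is affine.

\subsection{Entropic aspects of probabilistic theories}

Suppose a spectral set has a well-defined entropy $S(\sum\lambda_i\omega_i)=-\sum\lambda_i\log\lambda_i$ on convex combinations of frames, and that $S$ is strictly concave. Lemma \ref{lem:convex}, with $\theta(t)=t\log t$, shows that the set is on the list of Theorem \ref{thm:main}. So if it admits no nontrivial direct convex sum decomposition and has a $3$-frame, it is the state space of a simple EJA.

Arai, Ono and Umekawa consider a measurement entropy that attains the logarithm of the information capacity at some state. Their Theorem 4 in \cite{AOU} shows that, if the entropy has a second-order Taylor expansion there, then every vector is a linear combination of an orthonormal frame whose uniform mixture is that interior state. Such a set is centrally spectral and its pure states have length one. By Section \ref{sec:classification} it is an EJA state space. Thus the Jordan structure that their Theorem 5 obtains at third order is already forced at second order.

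\section{Conclusion}\label{sec:conclusion}

Spectral decompositions compatible with a single interior state determine a finite-dimensional state space, up to the choice of simple Jordan summands and of strictly convex norms on the summands of rank two. Symmetry is needed in the theorem of Barnum and Hilgert only to supply that state, to make those norms Euclidean, and to exclude nonclassical direct sums. Transitivity on pairs of distinguishable pure states does all three. We leave open the classification of the spectral sets that are merely transitive on pure states.

\end{document}
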